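\documentclass[11pt, a4paper]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\defn}[1]{{\bf#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The diameter of gallery graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the graph of galleries between two opposite chambers of a real hyperplane arrangement can have diameter larger than the number of intersections of codimension two. In dimension four, we exhibit arrangements for which the ratio of these numbers is asymptotically at least $7/6$. This gives a negative answer to a question of Reiner and Roichman. We also show that the ratio is bounded by an absolute constant, and that it tends to $1$ for the reflection arrangements of type $D$.
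\end{abstract}

\maketitle

\section{Introduction}

\textit{Throughout, an arrangement is a finite set of at least two linear hyperplanes in a finite-dimensional real vector space.}

Any two reduced words of an element of a Coxeter group are connected by braid moves, and it is natural to ask how many moves are needed. The question makes sense for every arrangement $\A$. A \defn{chamber} of $\A$ is a connected component of the complement of its hyperplanes. A \defn{gallery} is a sequence of chambers in which consecutive chambers are separated by exactly one hyperplane and no hyperplane is crossed twice. Once its first chamber is known, we identify a gallery with the word that lists the hyperplanes it crosses. The \defn{poset of regions} based at a chamber $c_0$ orders the chambers by inclusion of the sets of hyperplanes that separate them from $c_0$. Its maximal chains are the galleries from $c_0$ to $-c_0$.

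Let $L_2=L_2(\A)$ be the set of intersections of codimension two of hyperplanes of $\A$. For $X\in L_2$, let $\A_X$ be the set of hyperplanes containing $X$. Two galleries with the same ends differ by a \defn{flip at $X$} if the elements of $\A_X$ are consecutive in one of them, and the other is obtained by reversing this factor. The \defn{gallery graph} $G(\A,c_0)$ has the galleries from $c_0$ to $-c_0$ as vertices and the flips as edges. For a reflection arrangement, it is the graph of reduced words of the longest element under braid moves, commutations included.

The gallery graph is connected \cite{Deligne,Salvetti}. If $F$ is a vertex, then so is the reversed word $F^*$, and a path from $F$ to $F^*$ flips at every $X\in L_2$ an odd number of times. Hence
\[
\diam G(\A,c_0)\geq |L_2|.
\]
Reiner and Roichman \cite{RR} asked whether equality holds for every $\A$ and every $c_0$. They observed that it does in rank at most three, and they proved it for supersolvable arrangements whose base chamber is incident to a modular flag. This covers the reflection arrangements of types $A$ and $B$, and sharpens the estimate of Autord and Dehornoy \cite{AD} in type $A$. We show that equality fails in rank four, and that it fails by a constant factor.

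Let $V$ be the space of real polynomials of degree at most $3$, and let $[n]=\{1,\dots,n\}$. The \defn{cyclic arrangement} $\mathcal{C}_n$ consists of the hyperplanes $H_x=\{f\in V\mid f(x)=0\}$ for $x\in[n]$. Its base chamber $c_0$ is the set of polynomials that are negative on $[n]$.

\begin{theorem}\label{thm:main}
Let $k\geq 4$, $m\geq 2$ and $n=km$. Then $|L_2(\mathcal{C}_n)|=\binom n2$ and
\[
\diam G(\mathcal{C}_n,c_0)\geq \binom n2+(k-3)\,m(m-1).
\]
In particular, for $k=6$ the diameter is at least $\frac{7m-2}{6m-1}\,|L_2|$.
\end{theorem}

The closest earlier result that we know belongs to the theory of oriented matroids. Wu \cite{Wu} constructed a strong map from the alternating oriented matroid of rank four on eight elements to an oriented matroid of rank two that does not factor through a uniform oriented matroid of rank three. The case $k=4$, $m=2$ of Theorem \ref{thm:main} can be deduced from his example (Remark \ref{rem:Wu}), although we have not seen this consequence stated. Our galleries extend his, and our proof does not use his result.

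Although $|L_2|$ is not always the diameter, it always has the right order of magnitude.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that $\diam G(\A,c_0)\leq C\,|L_2|$ for every arrangement $\A$ and every chamber $c_0$. Moreover, if $\A$ has $n$ hyperplanes, then
\[
\diam G(\A,c_0)\leq |L_2|+n(n-1).
\]
\end{theorem}

Thus, among the arrangements in which every $X\in L_2$ lies in exactly two hyperplanes, the supremum of $\diam G(\A,c_0)/|L_2|$ is between $7/6$ and $3$. For the family of reflection arrangements left open in \cite{RR}, the expected formula is asymptotically correct.

\begin{theorem}\label{thm:typeD}
The graph of reduced words of the longest element of the Coxeter group of type $D_r$ has diameter at most $|L_2|+r(r-1)^2$. Hence its diameter is $(1+O(1/r))\,|L_2|$.
\end{theorem}

We do not determine the best constant in Theorem \ref{thm:upper}, nor do we decide whether the diameter is exactly $|L_2|$ for all reflection arrangements.

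Our approach to Theorem \ref{thm:main} has a formal resemblance to the work of Chen and Segovia on shellability \cite{CS} (see also \cite{MMT}). They attach to each maximal chain of a join-semidistributive lattice the set of its edge labels. Since opposite covers of an elementary exchange carry the same label, these sets can only shrink along the exchanges provided by a shelling. We consider a short path in the gallery graph, and our labels are halves of hyperplanes, in the spirit of Reading's shards \cite{Reading}. The label sets again shrink, and this forces a parity rule that leads to a contradiction.

The edge-labeling is defined in Section \ref{sec:labels}, and the parity rule is established in Section \ref{sec:parity}. Section \ref{sec:straight} describes a geometric way to produce flips, which gives the upper bounds. The three theorems are proved in Section \ref{sec:proofs}.

\section{Edge-labeling by half-hyperplanes}
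\label{sec:labels}

In this section and the next, we fix $k\geq4$, $m\geq2$ and $n=km$, and we identify the hyperplane $H_x$ of $\mathcal{C}_n$ with the letter $x$. For distinct $x,y,z\in[n]$, some $f\in V$ vanishes at $x$ and $y$ but not at $z$. So the elements of $L_2$ correspond to the $\binom n2$ pairs of letters, and a flip transposes two adjacent letters. We call it a flip of that pair.

A set $S\subseteq[n]$ is \defn{admissible} if some $f\in V$ is positive on $S$ and negative on $[n]\setminus S$. The vertices of $G(\mathcal{C}_n,c_0)$ are the permutations of $[n]$ in which every prefix is admissible.

For $i\in[k]$, the $i$-th \defn{block} is $B_i=\{(i-1)m+1,\dots,im\}$. Let $E$ be the permutation that lists $B_1,B_2,\dots,B_k$ in this order, each block being written decreasingly.

\begin{lemma}\label{lem:gallery}
The permutation $E$ is a gallery from $c_0$ to $-c_0$.
\end{lemma}

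\begin{proof}
A nonempty prefix of $E$ has the form $S=\{1,\dots,u\}\cup\{v,\dots,w\}$ with $0\leq u<v\leq w\leq n$. The polynomial $-(t-u-\frac12)(t-v+\frac12)(t-w-\frac12)$ is positive on $S$ and negative on $[n]\setminus S$.
\end{proof}

A \defn{marking} consists of a set $I\subseteq[k]$ and, for each $i\in I$, two distinct letters $a_i,b_i\in B_i$. Its \defn{marked pairs} are the pairs $\{a_i,b_i\}$ for $i\in I$ and the pairs $\{a_i,a_j\}$ for distinct $i,j\in I$.

Fix a marking. The hyperplane $H_{b_i}$ cuts $H_{a_i}$ into two halves. We give the label $i$ to a cover of the poset of regions if it crosses $H_{a_i}$ in the half defined by
\[
(b_i-a_i)\,f(b_i)>0,
\]
and we leave the other covers unlabeled. For a maximal chain $F$, let $\gamma(F)\subseteq I$ be the set of its labels. When $F$ crosses $H_{a_i}$, the value $f(b_i)$ is positive exactly if $b_i$ precedes $a_i$. Therefore
\begin{equation}\label{eq:gamma}
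\gamma(F)=\{i\in I\mid F\text{ lists the letters }a_i,b_i\text{ in decreasing order}\}.
\end{equation}
In particular $\gamma(E)=I$ and $\gamma(E^*)=\varnothing$.

A path $E=F_0,F_1,\dots,F_N=E^*$ in the gallery graph is \defn{direct} for the marking if it flips each marked pair exactly once. There is no condition on the other pairs. The following lemma plays the role of \cite[Lemma 5]{CS}.

\begin{lemma}\label{lem:inclusion}
If $F$ and $G$ differ by the flip of a pair that is not of the form $\{a_i,b_i\}$, then $\gamma(F)=\gamma(G)$. Along a direct path, we have
\[
\gamma(F_0)\supseteq\gamma(F_1)\supseteq\cdots\supseteq\gamma(F_N).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, a flip changes the membership of $i$ in the label set if and only if it is a flip of $\{a_i,b_i\}$. Along a direct path this happens once for each $i\in I$. Since $i\in\gamma(F_0)$, that flip removes $i$.
\end{proof}

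\section{A parity rule for label sets}
\label{sec:parity}

We keep a fixed marking. At a flip of $\{a_i,a_j\}$, the labels $i$ and $j$ can be read from a polynomial of degree at most one.

\begin{lemma}\label{lem:linear}
Let $i<j$ be in $I$, let $F$ and $G$ differ by the flip of $\{a_i,a_j\}$, and let $\Gamma=\gamma(F)=\gamma(G)$. There is a polynomial $g$ of degree at most $1$, with no zero in $[n]\setminus\{a_i,a_j\}$, such that:
\begin{itemize}
\item[$(i)$] $i\in\Gamma$ if and only if $g(b_i)<0$, and $j\in\Gamma$ if and only if $g(b_j)>0$;
\item[$(ii)$] for $h\in I\setminus\{i,j\}$, the letter $a_h$ precedes the flipped pair if and only if $(h-i)(h-j)\,g(a_h)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be the set of letters that precede the flipped pair. The four sets $S$, $S\cup\{a_i\}$, $S\cup\{a_j\}$ and $S\cup\{a_i,a_j\}$ are prefixes of $F$ or $G$, so they are admissible. Choose a polynomial witnessing this for each of them. The four vectors of values at $(a_i,a_j)$ lie in the four open quadrants of $\R^2$, so some convex combination $f$ of these polynomials vanishes at $a_i$ and $a_j$. It is positive on $S$ and negative on $[n]\setminus(S\cup\{a_i,a_j\})$. Define $g$ by $f(t)=(t-a_i)(t-a_j)\,g(t)$.

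Statement $(ii)$ holds because $(a_h-a_i)(a_h-a_j)$ has the sign of $(h-i)(h-j)$. By \eqref{eq:gamma}, we have $i\in\Gamma$ if and only if $(b_i-a_i)f(b_i)>0$, that is, $(b_i-a_j)\,g(b_i)>0$. Since $b_i<a_j$, this means $g(b_i)<0$. In the same way, $j\in\Gamma$ if and only if $(b_j-a_i)\,g(b_j)>0$, and here $b_j>a_i$.
\end{proof}

Now consider a direct path. For $i<j$ in $I$, let $\Gamma_{ij}$ be the common label set of the two galleries involved in the unique flip of $\{a_i,a_j\}$, and set
\[
\varepsilon_{ij}=|\Gamma_{ij}\cap\{i,j\}|.
\]
Figure \ref{fig:hexagon} shows the two cases in the proof of the next lemma.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\node (s) at (0,0) {$a_i\,a_j\,a_l$};
\node (u1) at (2.5,1.2) {$a_j\,a_i\,a_l$};
\node (u2) at (6,1.2) {$a_j\,a_l\,a_i$};
\node (d1) at (2.5,-1.2) {$a_i\,a_l\,a_j$};
\node (d2) at (6,-1.2) {$a_l\,a_i\,a_j$};
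\node (t) at (8.5,0) {$a_l\,a_j\,a_i$};
\draw[blue,-{Latex}] (s) -- node[above left]{$\Gamma_{ij}$} (u1);
\draw[blue,-{Latex}] (u1) -- node[above]{$\Gamma_{il}$} (u2);
\draw[blue,-{Latex}] (u2) -- node[above right]{$\Gamma_{jl}$} (t);
\draw[red,-{Latex}] (s) -- node[below left]{$\Gamma_{jl}$} (d1);
\draw[red,-{Latex}] (d1) -- node[below]{$\Gamma_{il}$} (d2);
\draw[red,-{Latex}] (d2) -- node[below right]{$\Gamma_{ij}$} (t);
\end{tikzpicture}
\caption{The two ways in which a direct path can reverse the letters $a_i,a_j,a_l$. On each route, the label sets weakly decrease from left to right.}
\label{fig:hexagon}
\end{figure}

\begin{lemma}\label{lem:parity}
For all $i<j<l$ in $I$, we have $\varepsilon_{ij}=\varepsilon_{jl}=1$ and $\varepsilon_{il}\in\{0,2\}$.
\end{lemma}

\begin{proof}
The letters $a_i,a_j,a_l$ appear in this order in $E$, and each of their three pairs is flipped once. So their relative order follows one of the two routes of Figure \ref{fig:hexagon}. We apply Lemma \ref{lem:linear} to each of the three flips. At three increasing points, a polynomial of degree at most $1$ has neither the signs $(-,+,-)$ nor the signs $(+,-,+)$.

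Suppose that the upper route is followed. By Lemma \ref{lem:inclusion},
\[
\Gamma_{ij}\supseteq\Gamma_{il}\supseteq\Gamma_{jl}.
\]
At the flip of $\{a_i,a_j\}$, the letter $a_l$ follows the pair, so $g(a_l)<0$. The signs at $b_i<b_j<a_l$ are not $(-,+,-)$, which gives
\begin{equation}\label{eq:one}
\{i,j\}\not\subseteq\Gamma_{ij}.
\end{equation}
At the flip of $\{a_i,a_l\}$, the letter $a_j$ precedes the pair, so $g(a_j)<0$. The signs at $b_i<a_j<b_l$ are not $(+,-,+)$, which gives
\begin{equation}\label{eq:two}
l\in\Gamma_{il}\ \Longrightarrow\ i\in\Gamma_{il}.
\end{equation}
At the flip of $\{a_j,a_l\}$, the letter $a_i$ follows the pair, so $g(a_i)<0$. The signs at $a_i<b_j<b_l$ are not $(-,+,-)$, which gives
\begin{equation}\label{eq:three}
\{j,l\}\cap\Gamma_{jl}\neq\varnothing.
\end{equation}

If $i\in\Gamma_{ij}$, then $j\notin\Gamma_{ij}$ by \eqref{eq:one}, and hence $j\notin\Gamma_{jl}$. By \eqref{eq:three} we get $l\in\Gamma_{jl}\subseteq\Gamma_{il}$, and then $i\in\Gamma_{il}$ by \eqref{eq:two}. Thus $(\varepsilon_{ij},\varepsilon_{il},\varepsilon_{jl})=(1,2,1)$.

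If $i\notin\Gamma_{ij}$, then $i\notin\Gamma_{il}$. By \eqref{eq:two} we get $l\notin\Gamma_{il}$, and hence $l\notin\Gamma_{jl}$. Then $j\in\Gamma_{jl}\subseteq\Gamma_{ij}$ by \eqref{eq:three}. Thus $(\varepsilon_{ij},\varepsilon_{il},\varepsilon_{jl})=(1,0,1)$.

Suppose now that the lower route is followed, so that $\Gamma_{jl}\supseteq\Gamma_{il}\supseteq\Gamma_{ij}$. At each of the three flips, the third letter is now on the other side of the pair, so $g$ is positive at that letter. Excluding the signs $(+,-,+)$ at $a_i<b_j<b_l$, the signs $(-,+,-)$ at $b_i<a_j<b_l$, and the signs $(+,-,+)$ at $b_i<b_j<a_l$, we obtain
\[
\{j,l\}\not\subseteq\Gamma_{jl},\qquad i\in\Gamma_{il}\Longrightarrow l\in\Gamma_{il},\qquad \{i,j\}\cap\Gamma_{ij}\neq\varnothing.
\]
These are the conditions of the first case with the roles of $i$ and $l$ exchanged, so the same conclusion follows.
\end{proof}

\begin{lemma}\label{lem:three}
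If a marking admits a direct path, then $|I|\leq 3$.
\end{lemma}

\begin{proof}
Suppose that $i<j<l<h$ are in $I$. Lemma \ref{lem:parity} shows that $\varepsilon_{il}$ is even when applied to $i<j<l$, and that $\varepsilon_{il}=1$ when applied to $i<l<h$.
\end{proof}

\begin{remark}\label{rem:Wu}
For $k=4$ and $m=2$ we have $E=21436587$. A path of length $28$ from $E$ to $E^*$ would be an allowable sequence of permutations. It would define a uniform oriented matroid of rank three lying between that of $\mathcal{C}_8$ and the oriented matroid of rank two given by $E$. This is the kind of factorization excluded in \cite{Wu}. Lemma \ref{lem:three} involves only ten of the $28$ pairs and allows any choice of letters in the blocks, which is what we need to count repeated flips.
\end{remark}

\section{Straightening galleries}
\label{sec:straight}

In this section $\A$ is an arbitrary arrangement. A finite set of points in its chambers is \defn{generic} if any two of them are linearly independent modulo every $X\in L_2$, and any three are linearly independent modulo every intersection of codimension three. This can be achieved by an arbitrarily small perturbation, and it is preserved when a point is replaced by its negative. A segment between two generic points avoids all $X\in L_2$, and a triangle on three generic points avoids all intersections of codimension at least three.

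If the broken line through $p_0,\dots,p_s$ avoids all $X\in L_2$ and crosses no hyperplane twice, it defines a gallery, which we denote by $[p_0,\dots,p_s]$. We write $\tau(p,q,q')$ for the number of $X\in L_2$ that meet the convex hull of $p,q,q'$, and $\dist$ for the least number of flips relating two galleries with the same ends. The next lemma is a quantitative form of the usual homotopy argument for the connectivity of gallery graphs.

\begin{lemma}\label{lem:sweep}
Let $\{p,q,q'\}$ and $\{s,q,q'\}$ be generic sets, where $q'=s$ is allowed. Suppose that every hyperplane having $p$ and $s$ on the same side also has $q$ and $q'$ on that side. Then
\[
\dist\big([p,q,s],[p,q',s]\big)\leq\tau(p,q,q')+\tau(s,q,q').
\]
In particular, taking $q'=s$, we have $\dist([p,q,s],[p,s])\leq\tau(p,q,s)$.
\end{lemma}

\begin{proof}
Move a point $y$ along the segment from $q$ to $q'$. The broken line through $p,y,s$ meets each hyperplane separating $p$ from $s$ exactly once, and it misses the other hyperplanes. The crossing points depend continuously on $y$, so their order changes only when the broken line meets some $X\in L_2$.

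The broken line sweeps out the triangles $pqq'$ and $sqq'$. A subspace $X\in L_2$ misses the sides of each triangle, so it meets this triangle in at most one point $z$, which is interior. The hyperplanes through $z$ are exactly those of $\A_X$. They cut the plane of the triangle in distinct lines through $z$. As the broken line passes over $z$, these lines are crossed consecutively and their order is reversed, so the gallery undergoes a flip at $X$. This happens for exactly one position of $y$.

If several such points are met at the same moment, they involve disjoint sets of hyperplanes, since no hyperplane is met twice. The corresponding flips can then be performed one after another.
\end{proof}

\begin{lemma}\label{lem:opposite}
If $\{p,q,q'\}$ is generic, then $\tau(p,q,q')+\tau(-p,q,q')$ is at most the number of $X\in L_2$ for which the hyperplane $X+\R p$ separates $q$ from $q'$.
\end{lemma}

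\begin{proof}
If $X$ meets the triangle with vertices $p,q,q'$, then the segment from $q$ to $q'$ contains a point of $X+\lambda p$ with $\lambda<0$. If $X$ meets the triangle with vertices $-p,q,q'$, the same holds with $\lambda>0$. The points $q$ and $q'$ are not in $X+\R p$, so the segment meets this hyperplane at most once, and only if it separates them. Since $p\notin X$, the point of intersection determines $\lambda$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

The lower bound is obtained by averaging Lemma \ref{lem:three} over all markings.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gallery}, $E$ and $E^*$ are vertices of $G(\mathcal{C}_n,c_0)$. Consider a path of length $N$ between them. It flips every pair an odd number of times. Call a pair \defn{repeated} if it is flipped at least three times, and let $R$ be the number of repeated pairs. Then $N\geq\binom n2+2R$.

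Take any marking with $I=[k]$, and suppose that $\rho$ of its marked pairs are repeated. For each of these pairs, remove from $I$ the index of one block that meets it. What remains is a marking with at least $k-\rho$ indices for which the path is direct. Lemma \ref{lem:three} gives $\rho\geq k-3$.

Now choose the ordered pairs $(a_i,b_i)$ of distinct letters of $B_i$ independently and uniformly at random, for $i\in[k]$. A pair of letters from one block is marked with probability $1/\binom m2$. A pair of letters from different blocks is marked with probability $1/m^2$, which is smaller. So the expected value of $\rho$ is at most $R/\binom m2$, and therefore $R\geq(k-3)\binom m2$. This proves
\[
N\geq\binom n2+(k-3)\,m(m-1).
\]
For $k=6$ we have $\binom n2=3m(6m-1)$, and the right-hand side is $3m(7m-2)$.
\end{proof}

For Theorem \ref{thm:upper} we use a theorem of Beck \cite{Beck}, conjectured by Erd\H{o}s: there is an absolute constant $c>0$ such that $n$ points in the real plane, with at most $n-\kappa$ on any line, determine at least $c\kappa n$ lines. The hyperplanes of an arrangement are points of a real projective space, and the lines they determine correspond to the elements of $L_2$. A generic projection to the plane preserves this structure. Hence
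\begin{equation}\label{eq:Beck}
|L_2|\geq c\kappa n,\qquad\text{where } n=|\A|\text{ and }\kappa=n-\max_{X\in L_2}|\A_X|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $F$ and $F'$ be galleries from $c_0$ to $-c_0$. Choose points in their successive chambers such that
\[
F=[p,p_1,\dots,p_{n-1},-p],\qquad F'=[p,p'_1,\dots,p'_{n-1},-p],
\]
and such that $p$, the $p_i$ and the $p_i'$ form a generic set. Put $p_0=p$ and $p_n=-p$.

Cut the word $F$ into two factors of lengths $w=\lfloor n/2\rfloor$ and $n-w$, which we say have depth $1$. Recursively, cut each factor of depth $j$ with at least two letters into two factors of depth $j+1$ whose lengths differ by at most one. The factors of depth $j$ are disjoint, and each has at most
\begin{equation}\label{eq:size}
\lceil n/2^j\rceil\leq 1+(n-1)/2^j
\end{equation}
letters. Let $e_j$ be the number of $X\in L_2$ such that $\A_X$ is contained in a factor of depth $j$.

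We straighten the factors, starting with the deepest. Consider a factor that runs from $p_u$ to $p_v$ and is cut at $p_t$. Once its two halves have been straightened, it has become $[p_u,p_t,p_v]$. By Lemma \ref{lem:sweep}, it can be changed into $[p_u,p_v]$ by at most $\tau(p_u,p_t,p_v)$ flips. A hyperplane that is not a letter of the factor has $p_u,p_t,p_v$ on the same side. So $X$ can meet this triangle only if $\A_X$ is contained in the factor. It follows that
\[
\dist\big(F,[p,p_w,-p]\big)\leq\sum_{j\geq1}e_j.
\]

We bound this sum in two ways. By \eqref{eq:size}, each letter shares a factor of depth $j$ with at most $(n-1)/2^j$ other letters. Since two hyperplanes determine $X$, we get $e_j\leq\binom n2/2^j$, and so $\sum_j e_j\leq\binom n2$.

Next, choose $X_0\in L_2$ with $|\A_{X_0}|=n-\kappa$. For $X\neq X_0$, the set $\A_X$ contains a pair of hyperplanes of which at least one is outside $\A_{X_0}$. These subspaces $X$ therefore contribute at most $\kappa(n-1)/2^j$ to $e_j$. The subspace $X_0$ contributes at most $1$, and it does so only if $(n-1)/2^j\geq1$. Hence $\sum_j e_j\leq(\kappa+1)(n-1)$.

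The same bounds hold for $\dist(F',[p,p_w',-p])$. Every hyperplane separates $p$ from $-p$, so Lemmas \ref{lem:sweep} and \ref{lem:opposite} give $\dist([p,p_w,-p],[p,p_w',-p])\leq|L_2|$. Altogether,
\[
\dist(F,F')\leq|L_2|+\min\big\{n(n-1),\,2(\kappa+1)(n-1)\big\}.
\]
This proves the second statement. If $\kappa\geq1$, then \eqref{eq:Beck} gives $\dist(F,F')\leq|L_2|+4\kappa n\leq(1+4/c)\,|L_2|$. If $\kappa=0$, then the arrangement has rank two, and its gallery graph is a single edge.
\end{proof}

In type $D$, it is more efficient to straighten a gallery from one of its ends.

\begin{proof}[Proof of Theorem \ref{thm:typeD}]
The hyperplanes are the kernels of the roots $x_l\pm x_j$ on $\R^r$, for $j<l$. Let $n=r(r-1)$ be their number, and let $c_0$ be the chamber $|x_1|<x_2<\cdots<x_r$. On any chamber, the order of $|x_1|,\dots,|x_r|$ is constant, and so are the signs of all coordinates but the one of least absolute value. Changing the sign of that coordinate preserves the chamber.

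Fix $q_0\in c_0$ and $q_n\in-c_0$ with nonzero coordinates, and let $F$ be a gallery from $c_0$ to $-c_0$. Choose successively points $q_1,\dots,q_{n-1}$ with nonzero coordinates such that $F=[q_0,q_1,\dots,q_n]$, giving the coordinate of $q_i$ of least absolute value the sign that this coordinate has at $q_{i-1}$. Suppose that $i<n$ and that the $i$-th hyperplane of $F$ does not involve $x_j$. Then all the forms $x_j\pm x_l$ keep their signs from $q_{i-1}$ to $q_i$. Either these signs determine the sign of $x_j$, or $x_j$ has the least absolute value at both points. In both cases $x_j$ keeps its sign. Since $2(r-1)$ hyperplanes involve $x_j$, this coordinate changes sign at most $2r-1$ times along $q_0,\dots,q_n$. For a second gallery $F'$, choose points in the same way, with the same $q_0$ and $q_n$.

Let $p=(M,M^2,\dots,M^r)\in c_0$ with $M$ large. Write $X\in L_2$ as $\ker\alpha\cap\ker\beta$, where $\alpha$ and $\beta$ are of the form $x_l\pm x_j$ with $j<l$, and the largest index in $\alpha$ is at least the largest index in $\beta$. The hyperplane $X+\R p$ is the kernel of
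\[
\varphi_X=\beta-\frac{\beta(p)}{\alpha(p)}\,\alpha.
\]
As $M\to\infty$, the form $\varphi_X$ tends to $\beta$ if the two largest indices differ, and to $\beta-\alpha$ if they are equal. The limit is a root up to sign, except when $X=\{x_j=x_l=0\}$ with $j<l$, in which case it is $\pm2x_j$. For $M$ large, $\varphi_X$ has the sign of its limit at all the chosen points. A small perturbation makes these points and $p$ generic without changing any of these signs.

A root changes sign exactly once along $q_0,\dots,q_n$, and there are $\binom r2$ exceptional subspaces $X$. So Lemma \ref{lem:opposite} gives
\[
\sum_{i=1}^n\big(\tau(p,q_{i-1},q_i)+\tau(-p,q_{i-1},q_i)\big)\leq|L_2|+\binom r2(2r-2).
\]
Apply Lemma \ref{lem:sweep} to the triples $(p,q_{i-1},q_i)$ for $i=1,\dots,n$. This changes $F$ into $[p,q_n]$. Applying it instead to the triples $(q_{i-1},q_i,-p)$ for $i=n,\dots,1$ changes $F$ into $[q_0,-p]$. Therefore
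\[
\dist\big(F,[p,q_n]\big)+\dist\big(F,[q_0,-p]\big)\leq|L_2|+r(r-1)^2,
\]
and the same inequality holds for $F'$. Adding the two inequalities, and going from $F$ to $F'$ once through $[p,q_n]$ and once through $[q_0,-p]$, we obtain $\dist(F,F')\leq|L_2|+r(r-1)^2$.

Finally, the pairs of roots involving four distinct indices give $12\binom r4$ distinct elements of $L_2$. Hence $r(r-1)^2=O(|L_2|/r)$.
\end{proof}

\section*{Disclosure of automated assistance}

This article was written by an AI system. None of its proofs depends on a computer calculation.

\begin{thebibliography}{MMT26}

\bibitem[AD10]{AD}
M.~Autord and P.~Dehornoy, \emph{On the distance between the expressions of a permutation}, European J. Combin. \textbf{31} (2010), 1829--1846.

\bibitem[Bec83]{Beck}
J.~Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry}, Combinatorica \textbf{3} (1983), 281--297.

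\bibitem[CS26]{CS}
S.~Chen and A.~Segovia, \emph{Shellability of semidistributive lattices}, arXiv:2609.07382 (2026).

\bibitem[Del72]{Deligne}
P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[MMT26]{MMT}
K.~Matsushita, S.~Miyashita and K.~Tani, \emph{Algebras with straightening laws on join- or meet-semidistributive lattices}, arXiv:2608.17438 (2026).

\bibitem[Rea11]{Reading}
N.~Reading, \emph{Noncrossing partitions and the shard intersection order}, J. Algebraic Combin. \textbf{33} (2011), 483--530.

\bibitem[RR13]{RR}
V.~Reiner and Y.~Roichman, \emph{Diameter of graphs of reduced words and galleries}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2779--2802.

\bibitem[Sal87]{Salvetti}
M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\mathbb{C}^N$}, Invent. Math. \textbf{88} (1987), 603--618.

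\bibitem[Wu18]{Wu}
P.~Wu, \emph{A counterexample to Las Vergnas' strong map conjecture on realizable oriented matroids}, arXiv preprint (2018).

\end{thebibliography}

\end{document}
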